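\documentclass[prb,aps,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Superlinear Coulomb Gap of Localized Pairs in the Two-Component Coulomb Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In insulating films with a spatially fluctuating local attraction, single electrons and localized pairs can both be gapless. The usual stability argument assigns a linear Coulomb gap to each. We prove that this fails for the pairs in the ground state of the two-dimensional two-component Coulomb glass, in the limit of strong disorder. With both densities of states normalized to their bare values, that of pairs at energy $2E$ is at most the square of that of single electrons at energy $E$. The pair density of states also vanishes at least as fast as $E^2\ln^4(1/E)$. Any nonzero fraction of repulsive sites therefore changes the exponent of the pair gap. The proof uses the convexity of the stability conditions and includes many-electron rearrangements of every order.
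\end{abstract}

\maketitle

\section{Introduction}

Pairing survives well into the insulating phase of disordered superconducting films. The evidence includes a large magnetoresistance peak~\cite{Paalanen,Samb} and tunneling spectra attributed to localized pairs~\cite{Sacepe,Nikolaevsky}. Since an insulator screens poorly, these pairs and any unpaired electrons interact through long-range Coulomb forces.

For one species of carrier, such forces open a Coulomb gap in the density of states (DOS). In two dimensions the argument of Efros and Shklovskii gives $\rho(E)\sim|E|/e^4$~\cite{ES,Efros}. Higher-order stability conditions are thought to harden the gap in three dimensions, but to leave the linear law essentially unchanged in two~\cite{Efros,BSE,ESS}.

Mitchell, Gangopadhyay, Galitski and M\"uller~\cite{MGGM} added double occupancy with a local interaction $U$. For uniform $U\neq0$ they found that one carrier has a hard gap and the other a linear one. At $U=0$ both gaps are linear, and the single-electron slope is reduced fourfold. Chen, Skinner and Shklovskii~\cite{CSS} obtained the same structure in arrays of superconducting grains. In these results the second carrier changes the coefficient of the Coulomb gap.

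When $U$ is random and takes both signs, the two carriers are gapless over a whole range of parameters. This mixed regime is where Ref.~\onlinecite{MGGM} found a resistance peak. Its DOS was studied there numerically and was presumed to be non-universal. We know of no later determination of it.

Here we show that in the mixed regime the exponent of the pair gap changes. We derive two inequalities that contain the disorder only through the bare densities of states. One relates the two DOS's to each other, and the other improves the linear bound on the pair DOS to a quadratic one, up to logarithms. No self-consistent equation or assumption about spatial correlations is used. The small parameter is the ratio of the nearest-neighbor Coulomb energy to the disorder, and all errors in it are bounded.

\section{Model}

We use the classical Hamiltonian of Ref.~\onlinecite{MGGM} at half filling, in units where $e$ and the lattice constant equal one:
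\begin{align}
H&=\sum_i w_i(n_i)+\frac12\sum_{i\ne j}v_{ij}(n_i-1)(n_j-1),\label{H}\\
w_i(n)&=(\phi_i-\mu)n+\tfrac12U_i\,n(n-1).\nonumber
\end{align}
Here $n_i\in\{0,1,2\}$, and the $N=L^2$ sites form a periodic square lattice. We set $v_{ij}=1/r_{ij}$ and $v_{ii}=0$. For a separation $(X,Y)$ we use the chord distance
\begin{equation}
r=\frac L\pi\left[\sin^2\frac{\pi X}{L}+\sin^2\frac{\pi Y}{L}\right]^{1/2}.
\end{equation}
This is the Euclidean distance after embedding the torus in $\mathbb R^4$. It lies between $2/\pi$ and $1$ times the distance along the torus, and approaches that distance for $r\ll L$.

All $\phi_i$ and $U_i$ are independent. They are uniform on $[-W,W]$ and $[\overline U-\Delta U,\overline U+\Delta U]$, respectively, with
\begin{equation}
|\overline U|<\Delta U\le W/2 .
\end{equation}
The fraction of repulsive sites, $f=(\overline U+\Delta U)/2\Delta U$, thus obeys $0<f<1$. We study the exact ground state at chemical potential $\mu=\overline U/2$.

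Without the Coulomb term, a repulsive site changes its occupancy by one at $\phi=\mu$ and at $\phi=\mu-U$. An attractive site changes it by two at $\phi=\mu-U/2$. All these thresholds lie in $[-3W/4,W/4]$. The mean occupancy at given $U$ is $1+(\mu-U/2)/W$, which averages to one. The bare DOS's of single electrons and pairs at the Fermi level are
\begin{equation}
g_1=\frac fW,\qquad g_2=\frac{1-f}{4W}.
\end{equation}

The Coulomb gap has a width of order $1/W$ and develops over lengths larger than $W$. We therefore measure the size of the sample by $\Lambda=L/W$. We take $W$ large at fixed $\overline U/W$ and $\Delta U/W$, and assume
\begin{equation}
1\le\Lambda\le W^{1/13}.\label{range}
\end{equation}
The errors are controlled by
\begin{equation}
\eta=\Lambda^4W^{-1/2}\ln^2W .
\end{equation}
In the range (\ref{range}), both $\eta$ and $\Lambda^2\eta$ tend to zero uniformly as $W\to\infty$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\overline U/W$ and $\Delta U/W$. By the \emph{strong disorder limit} we mean $W\to\infty$ followed by $\Lambda\to\infty$, with energies measured in units of $1/W$.

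\section{Single site density of states}

\subsection{Definitions and main result}

Let $x_i^{(\sigma)}$ be the change in $H$ when $n_i$ is changed by $\sigma$, with all other occupancies fixed. Each site has two allowed values $\sigma\ne0$. A general rearrangement $n\to n+\delta$ costs
\begin{equation}
\omega(\delta)=\sum_{i:\,\delta_i\ne0}x_i^{(\delta_i)}+\frac12\sum_{i\neq j}v_{ij}\delta_i\delta_j ,\label{omega}
\end{equation}
and $n$ is a ground state if $\omega(\delta)\ge0$ for all allowed $\delta$.

For $E>0$, let $\rho_1(E)$ and $\rho_2(E)$ be the disorder-averaged densities per site of $x_i^{(1)}$ and $x_i^{(2)}$ in the ground state. Negative energies describe removal, and are treated in the same way with the signs of the added charges reversed.

Our main result consists of two statements, valid for all sufficiently large $W$. First, for $0<E\le1$,
\begin{equation}
\boxed{\ \frac{\rho_2(2E)}{g_2}\le\left[\frac{\rho_1(E)}{g_1}\right]^2+O(\eta).\ }\label{square}
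\end{equation}
Second, let $E_1=g_1e^4=f/W$ be the Coulomb gap scale of the single electrons. For $1/L\le E\le E_1/3$,
\begin{equation}
\boxed{\ \rho_2(E)\le C_0\,g_2\left(\frac E{E_1}\right)^2\ln^4\frac{E_1}E,\ }\label{quad}
\end{equation}
where $C_0$ is a pure number. The proof gives $C_0=1100$, which we have not optimized. The cutoff $1/L$ is the charging energy of the sample. In the strong disorder limit the cutoff and the error in Eq.~(\ref{square}) both disappear. Every limit point of the normalized DOS's then obeys the two inequalities down to zero energy.

\subsection{Survival probability of a test charge}

We first express both DOS's through one function. It is an exact counterpart of the survival probability used in Refs.~\onlinecite{Efros,BSE,ESS}, and we define it by a cavity construction~\cite{MPV}.

Freeze the occupancy of site $0$ at a real value $c$, and drop the term $w_0$. Call the resulting Hamiltonian $H_c$ and its minimum $F(c)$. For fixed $c$ the minimizer is almost surely unique. It produces at the origin the potential
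\begin{equation}
h(c)=\sum_jv_{0j}(n_j-1)=F'(c).
\end{equation}
If we add a test charge $q$ at the origin, the other sites can relax. The energy they release is
\begin{align}
\Gamma_c(q)&=F(c)+q\,h(c)-F(c+q)\nonumber\\
&=\max_\delta\,[-q\,v_0\cdot\delta-\omega(\delta)].\label{Gamma}
\end{align}
Here $v_i\cdot\delta=\sum_jv_{ij}\delta_j$, the move $\delta$ leaves site $0$ alone, and $\omega$ refers to the minimizer of $H_c$. As a function of $q$, $\Gamma_c$ is convex and nonnegative, with $\Gamma_c(0)=0$. Dropping $\omega\ge0$ at the optimal $\delta$ gives $\Gamma_c(q)\le q[h(c)-h(c+q)]$.

We define the survival probability with a neutral cavity,
\begin{equation}
P(q,E)=\Prob[\Gamma_1(q)\le E].
\end{equation}
We write $P_n(q,E)$ for the same probability conditioned on $n$ being the minimizer of $H_1$. The Appendix proves three facts, uniformly for $E\geq0$, $|q|\le2$ and $c,c+q\in[-1,3]$.

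(i) There is an event $\mathcal G$ of probability $1-O(1/W)$, depending only on the sites $j\ne0$, on which $h(c)$ and hence $\Gamma_c(q)$ are $O(\eta W)$.

(ii) The frozen charge is immaterial:
\begin{equation}
\Prob[\Gamma_c(q)\le E]=P(q,E)+O(\eta).\label{base}
\end{equation}

(iii) The occupation pattern carries almost no information about survival:
\begin{equation}
\sum_n\Prob(n)\,|P_n(q,E)-P(q,E)|=O(\eta).\label{self}
\end{equation}

Now restore site $0$. Its ground-state occupancy minimizes $w_0(m)+F(m)$. It equals $m$ exactly when, for both allowed $\sigma$,
\begin{equation}
x_0^{(\sigma)}=w_0(m+\sigma)-w_0(m)+\sigma h(m)\ge\Gamma_m(\sigma).\label{cavity}
\end{equation}
Neither $h$ nor $\Gamma$ depends on $\phi_0$ or $U_0$. Fix the other sites in $\mathcal G$, take $0<E\le2$, and integrate over $\phi_0$ and $U_0$. In each case below, the required $\phi_0$ is within $O(\eta W)$ of a bare threshold, so it lies inside the band.

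Suppose that $x_0^{(1)}=E$. One condition in Eq.~(\ref{cavity}) is $\Gamma_m(1)\le E$. The other reads $2E+U_0\ge\Gamma_0(2)$ for $m=0$, and $U_0-E\ge\Gamma_1(-1)$ for $m=1$. By (i), it holds with probability $f+O(\eta)$. The $\phi_0$ integral gives $1/2W$. Hence the conditional density for $n_0=m$ and $x_0^{(1)}=E$ is
\begin{equation}
\tfrac12g_1\left\{\one[\Gamma_m(1)\le E]+O(\eta)\right\},\qquad m=0,1.\label{cond}
\end{equation}

Suppose instead that $m=0$ and $x_0^{(2)}=E$. The conditions are $\Gamma_0(2)\le E$ and $\Gamma_0(1)\le(E-U_0)/2$. Convexity gives $\Gamma_0(1)\le\Gamma_0(2)/2$, so the first implies the second when $U_0\le0$. The second fails when $U_0>E$, and the remaining values of $U_0$ have probability $O(1/W)$. The $\phi_0$ integral now gives $1/4W$.

Averaging over the other sites and using Eq.~(\ref{base}), we obtain
\begin{equation}
\frac{\rho_q(E)}{g_q}=P(q,E)+O(\eta),\qquad q=1,2.\label{dos}
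\end{equation}
Equations (\ref{base}) and (\ref{cond}) also show that empty and singly occupied sites contribute equally to $\rho_1$. The corresponding property for uniform $U>0$ was observed numerically in Ref.~\onlinecite{MGGM}.

\subsection{Convexity and the square law}

The advantage of Eq.~(\ref{dos}) is that the charge has become a continuous variable. Fix a pattern $n$ on the sites $j\ne0$. Each $\omega(\delta)$ is then an affine function of the disorder variables $(\phi_j,U_j)$, which range over a box. Add one more variable $\theta\in[0,1]$ and impose, for every allowed $\delta$,
\begin{equation}
\omega(\delta)\ge0,\qquad \omega(\delta)+\theta\,(q\,v_0\cdot\delta+E)\ge0 .
\end{equation}
These inequalities are linear in the disorder and $\theta$ jointly, so they define a convex polytope. By Eq.~(\ref{Gamma}), its section at height $\theta$ is the event that $n$ is the minimizer and $\Gamma_1(\theta q)\le\theta E$.

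Brunn's theorem implies that the volumes of parallel sections of a convex body form a log-concave function of the height~\cite{Gardner}. We compare the heights $0$, $\theta$ and $1$, and divide by the volume at height $0$. This gives
\begin{equation}
P_n(q,E)\le P_n(\theta q,\theta E)^{1/\theta},\qquad 0<\theta\le1.\label{exact}
\end{equation}
This inequality is exact for every $W$ and $L$.

It cannot be averaged over $n$ directly, because a mixture of log-concave functions need not be log-concave. This is where we need (iii). For $\theta\ge1/2$ the map $u\mapsto u^{1/\theta}$ has slope at most $2$ on $[0,1]$, so Eqs.~(\ref{self}) and (\ref{exact}) yield
\begin{equation}
P(2,E)\le P(2\theta,\theta E)^{1/\theta}+O(\eta),\qquad \tfrac12\le\theta\le1.\label{avg}
\end{equation}
Taking $\theta=1/2$, replacing $E$ by $2E$ and using Eq.~(\ref{dos}) proves the square law (\ref{square}).

\subsection{Quadratic bound on the pair gap}

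Inserting a linear $\rho_1$ into Eq.~(\ref{square}) would give a quadratic bound without logarithms. However, the usual derivation of the linear law~\cite{ES} only keeps soft electrons away from soft holes. It does not exclude clusters of soft sites of the same sign. We avoid this difficulty by counting sites whose surroundings are stable against a charge slightly larger than one.

Let $0<t\le1$ and $1/L\le E\le1$. Call a site $i$ \emph{marked} if its ground-state occupancy $m$ is $0$ or $1$, and
\begin{equation}
x_i^{(1)}\le2E,\qquad \Gamma_m(-t)\le tE,\label{mark}
\end{equation}
where the cavity is now centered at $i$.

Marked sites cannot cluster. If $i$ and $j$ are both marked, take $\delta$ in Eq.~(\ref{Gamma}) to be the addition of one electron at $j$. Then $t\,v_{ij}-x_j^{(1)}\le tE$, and hence
\begin{equation}
r_{ij}\ge D\equiv t/3E .
\end{equation}
Since $D<L$, discs of diameter $D$ around the marked sites fit on the torus without overlap. By translation invariance,
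\begin{equation}
\Prob[0\text{ is marked}]\le\frac4{\pi D^2}\le\frac{12E^2}{t^2}.\label{pack}
\end{equation}

Next we bound this probability from below. Put $G(u)=\Gamma_{m-t}(u)$. The first line of Eq.~(\ref{Gamma}) gives
\begin{equation}
\Gamma_m(q)=G(t+q)-G(t)-q\,G'(t).
\end{equation}
Suppose that $G(1+t)\le E$. Because $G$ is convex and nonnegative, with $G(0)=0$, we have $0\le G'(t)\le G(1+t)-G(t)\le E$. It follows that
\begin{equation}
\Gamma_m(1)\le E,\qquad \Gamma_m(-t)\le t\,G'(t)\le tE .
\end{equation}
Site $0$ is then marked whenever $n_0=m$ and $x_0^{(1)}\in[E,2E]$. We integrate Eq.~(\ref{cond}) over this window, average using Eq.~(\ref{base}) with $c=m-t$, and sum over $m=0,1$:
\begin{equation}
\Prob[0\text{ is marked}]\ge g_1E\,[P(1+t,E)-O(\eta)].
\end{equation}
With $\epsilon=E/E_1$, comparison with Eq.~(\ref{pack}) gives
\begin{equation}
P(1+t,E)\le12\,\epsilon/t^2+O(\eta).\label{linear}
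\end{equation}

Now use Eq.~(\ref{avg}) with $\theta=(1+t)/2$. Since $P$ is nondecreasing in $E$,
\begin{equation}
P(2,E)\le\left(12\,\epsilon/t^2\right)^{2/(1+t)}+O(\eta).
\end{equation}
For $\epsilon\le1/3$ choose $t=1/\ln(1/\epsilon)$. Then $\epsilon^{2/(1+t)}\le\epsilon^{2-2t}=\exp(2)\,\epsilon^2$, so that
\begin{equation}
P(2,E)\le144\exp(2)\,\epsilon^2\ln^4(1/\epsilon)+O(\eta).
\end{equation}
Finally, $E\ge1/L$ implies $\epsilon\ge1/\Lambda$. Because $\Lambda^2\eta\to0$, the errors here and in Eq.~(\ref{dos}) add up to less than $\epsilon^2$ for large $W$. As $144\exp(2)+1<1100$, this proves Eq.~(\ref{quad}).

The mechanism is as follows. The repulsive sites offer a finite density of unit charges. Since these cannot be packed closely, the medium must destabilize all but a fraction of order $E/E_1$ of test charges just above one. A pair is inserted into the same medium, and convexity forces its survival probability to fall at least as the square of that fraction, up to logarithms.

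\section{Crossover and transport}

\subsection{Breakdown of the linear law}

In the strong disorder limit we may multiply the square roots of Eqs.~(\ref{square}) and (\ref{quad}). For $E\le E_1/6$ this gives
\begin{equation}
\rho_2(2E)\le70\,\frac{g_2}{g_1}\,\frac E{E_1}\ln^2\!\left(\frac{E_1}E\right)\rho_1(E).\label{ratio}
\end{equation}
Single electrons thus dominate the DOS at low energy for every $f>0$, even when almost all electrons are paired. This conclusion requires no knowledge of the form of $\rho_1$.

Equation (\ref{quad}) also limits the range of a linear pair gap. Within its domain, $\rho_2(E)\ge\beta E/e^4$ is possible only if
\begin{equation}
E\ln^4\frac{E_1}E\ge\frac\beta{C_0}E_*,\qquad E_*=\frac{g_1^2e^4}{g_2}=\frac{4f^2}{(1-f)W}.
\end{equation}
A small admixture $f$ of repulsive sites therefore removes the linear pair gap below an energy of order $f^2/W$, up to logarithms, and possibly at higher energies too.

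\subsection{Heuristic estimates}

The remarks in this subsection are not proved.

The true exponent may be larger than two. Extending the self-consistent equation of Efros~\cite{Efros} to two charges gives
\begin{equation}
\ln\frac{\rho_q(E)}{g_q}=-\frac\pi2\,q^2\sum_{q'=1,2}q'^2\int_0^\infty\frac{\rho_{q'}(E')\,dE'}{(E+E')^2}.
\end{equation}
This implies $\rho_2/g_2=(\rho_1/g_1)^4$ and suggests $\rho_2\propto E^4$. The approximation omits correlations and soft dipoles, both of which Eq.~(\ref{quad}) includes.

For transport, Mott's optimization with $\rho_2\lesssim E^2$ gives $\ln R\gtrsim T^{-3/5}$ for a network of pair hops alone, up to logarithms. A linear gap for single electrons gives $\ln R\sim T^{-1/2}$. At fixed $f$ we therefore expect single electrons to carry the current as $T\to0$, whatever the ratio of the two localization lengths.

The resistance peak of Ref.~\onlinecite{MGGM} occurs where both carriers supply comparable numbers of critical links. This requires the hopping energy, which scales as $T^{1/2}$, to be at least of order $E_*$. On cooling, the peak should then drift toward the attractive end of the mixed regime, with $f$ decreasing roughly as $T^{1/4}$ or faster.

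\section{Conclusion}

We have shown that gapless single electrons and gapless pairs cannot both have a linear Coulomb gap in the mixed regime of the strongly disordered two-component Coulomb glass. The pair exponent is at least two. This is consistent with the two linear gaps found at uniform $U=0$~\cite{MGGM,CSS}. In that case the ground state contains no unpaired electrons, so the counting that leads to Eq.~(\ref{linear}) does not apply.

The square law (\ref{square}) has no adjustable constant and is the result most easily tested numerically. Because of its prefactor, Eq.~(\ref{quad}) is mainly a statement about the exponent.

The results have three limitations. They are upper bounds, so the exact exponent remains open. They concern exact ground states, whereas simulations usually produce metastable ones. Finally, they cover the sizes in Eq.~(\ref{range}), for which the accessible range of energies grows without bound as the disorder increases. We have not treated $L\to\infty$ at fixed $W$. Equation (\ref{exact}) remains valid there, but the estimates in the Appendix would have to be replaced.

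\section*{Appendix A: Strong disorder estimates}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We prove the facts (i)--(iii). We use the lattice sums $\sum_kv_{jk}\le CL$, $\sum_kv_{jk}^2\le C\ln W$ and $\sum_kv_{jk}^3\le C$. The sum of $v_{jk}$ over any $K$ sites $k$ is at most $C\sqrt K$.

We also need an inequality of Onsager's type~\cite{Onsager}. Place charges $|\delta_k|\le2$ on a set of sites, and let $d_k$ be the distance from $k$ to the nearest other site of the set. Then
\begin{equation}
\frac12\sum_{k\ne l}v_{kl}\delta_k\delta_l\ge-C\sum_k\frac1{d_k}.\label{ons}
\end{equation}
To prove it we follow Fefferman and de la Llave~\cite{FL}. Let $I_k$ indicate that site $k$ lies in the ball of $\mathbb R^4$ with center $z$ and radius $R$. By scaling, $v_{kl}$ is a positive constant times $\int_0^\infty dR\,R^{-6}\int d^4z\,I_kI_l$. The sum
\[
\sum_{k\ne l}\delta_k\delta_lI_kI_l=\Big(\sum_k\delta_kI_k\Big)^2-\sum_k\delta_k^2I_k
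\]
vanishes unless the ball contains at least two charges. It is therefore at least $-4\sum_kI_k\one[d_k\le2R]$. Integrating over $z$ and $R$ gives Eq.~(\ref{ons}).

\subsection*{1. Size of the Hartree potentials}

For $j\ne0$, let $b_j$ be the bare occupancy, which minimizes $w_j$. Let $z_j$ be the gap from $w_j(b_j)$ to the next lowest value of $w_j$. The $b_j$ are independent with mean one, and $\Prob[z_j\le y]\le Cy/W$. Put $V_j^b=\sum_{k\ne0}v_{jk}(b_k-1)$.

Hoeffding's inequality~\cite{Hoeffding} gives $\Prob[|V_j^b|>y]\le2\exp[-y^2/(C\ln W)]$. Hence, for a large constant $A$ and with probability $1-O(1/W)$,
\begin{equation}
\max_j|V_j^b|\le A\ln W,\label{good1}
\end{equation}
where $j=0$ is included. For any fixed $A'\geq1$, Chebyshev's inequality gives, again with probability $1-O(1/W)$,
\begin{equation}
\#\{j:z_j\le A'\ln W\}\le CA'\Lambda^2W\ln W.\label{good2}
\end{equation}
Let $\mathcal G$ be the event that both hold, with $A'$ chosen below.

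Let $n$ be any minimizer of $H_c$ with $c\in[-1,3]$, and suppose it differs from $b$ at $K$ sites. Expanding $H_c$ about $b$ and using Eqs.~(\ref{ons}) and (\ref{good1}), we find
\[
0\ge H_c(n)-H_c(b)\ge\sum_{j:\,n_j\ne b_j}z_j-C_1K\ln W ,
\]
where $C_1$ does not depend on $A'$. At least half of the changed sites thus have $z_j\le2C_1\ln W$. Choosing $A'=2C_1$, we obtain on $\mathcal G$
\begin{equation}
K\le C\Lambda^2W\ln W.\label{K}
\end{equation}
The potentials $V_j=\sum_{k\ne0}v_{jk}(n_k-1)$ obey $|V_j-V_j^b|\le C\sqrt K$ and $\sum_j|V_j-V_j^b|\le CKL$. Therefore
\begin{align}
\max_j|V_j|&\le C\Lambda\sqrt{W\ln W},\nonumber\\
\sum_j|V_j|&\le C\Lambda^3W^2\ln W.\label{V}
\end{align}
Since $h(c)=V_0$, this proves (i).

These potentials are much smaller than $W$, while the bare thresholds obey $|\phi|\le3W/4$. Single-site stability then forces $n_j=b_j$ whenever $|\phi_j|>0.8W$.

\subsection*{2. Independence of the frozen charge}

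Changing the frozen occupancy from $1$ to $c$ shifts each $\phi_j$ by $(c-1)v_{0j}$. To handle the sharp band edges, fix a smooth function $\chi$ that equals one on $[-0.9,0.9]$ and vanishes near $\pm1$. Define
\begin{equation}
\tilde\phi_j=\phi_j+(c-1)v_{0j}\,\chi(\phi_j/W).
\end{equation}
For large $W$ this maps $[-W,W]$ bijectively onto itself. The density of $\tilde\phi_j$ relative to the uniform one is $1+O(v_{0j}/W)$ and has mean one. The product of these relative densities thus has variance $\prod_j[1+O(v_{0j}^2/W^2)]-1=O(\ln W/W^2)$. By the Cauchy-Schwarz inequality, the probabilities of any event under the laws of $\phi$ and $\tilde\phi$ differ by $O(\sqrt{\ln W}/W)$. In particular, both samples lie in $\mathcal G$ with probability $1-O(\eta)$.

Let $\tilde H$ be the Hamiltonian with disorder $\tilde\phi$. For every $u$,
\[
H_{c+u}-\tilde H_{1+u}=(c-1)\sum_jv_{0j}\{[1-\chi(\phi_j/W)]n_j-1\}.
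\]
This difference is independent of $u$, and involves only the occupancies of sites with $|\phi_j|>0.9W$. Suppose both samples lie in $\mathcal G$, and take $u=0$ or $u=q$. In the minimizers of both Hamiltonians, those sites are empty for $\phi_j>0$ and doubly occupied for $\phi_j<0$. On such configurations the difference is a constant. Thus $\Gamma_c(q)=\tilde\Gamma_1(q)$, which proves (ii).

\subsection*{3. Influence of a single site}

Consider one site with occupancy $m$ in a potential $V$, with $|V|\le W/10$. Let $\pi_{m,V}$ be the law of its two excitation energies $x^{(\sigma)}$, conditioned on both being nonnegative. Given thresholds $y^{(\sigma)}\ge0$ with maximum $|y|$, let $\ell_{m,V}(y)$ be the probability that $x^{(\sigma)}<y^{(\sigma)}$ for some $\sigma$. Then
\begin{align}
\ell_{m,V}(y)&\le C|y|/W,\label{l1}\\
|\ell_{m,V}(y)-\ell_{m,0}(y)|&\le C|y||V|/W^2.\label{l2}
\end{align}
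Indeed, in the plane of $(\phi+V,U)$ the law is uniform on a region of area at least $W^2/C$. The thresholds remove strips of area $O(W|y|)$, which gives Eq.~(\ref{l1}). The potential only moves the band edges, and changes the region by an area $O(W|V|)$. This gives Eq.~(\ref{l2}) directly if $|y|>W/10$. If $|y|\le W/10$, the strips lie in $|\phi+V|\le0.85W$ and do not depend on $V$. Only the normalization changes, and Eq.~(\ref{l2}) follows again.

Now assign an arbitrary $n_j$ and an arbitrary $|V_j|\le W/10$ to each site $j\ne0$. Draw the excitation energies independently from $\pi_{n_j,V_j}$, and write $x_j=\min_\sigma x_j^{(\sigma)}$. For a set $B$ of these sites, define two events:
\begin{align*}
\mathcal S_B:&\quad\omega(\delta)\ge0,\\
\mathcal A_B:&\quad\omega(\delta)+q\,v_0\cdot\delta+E\ge0,
\end{align*}
each for all allowed $\delta$ supported in $B$. Let $Z_B=\Prob(\mathcal S_B)$, and let $\langle\cdot\rangle_B$ be the average conditioned on $\mathcal S_B$.

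Add a site $j\notin B$. By Eq.~(\ref{omega}), the event $\mathcal S_{B\cup j}$ consists of $\mathcal S_B$ and the conditions $x_j^{(\sigma)}\ge y^{(\sigma)}$, where
\[
y^{(\sigma)}=\max_\delta[-\sigma v_j\cdot\delta-\omega(\delta)]\ge0 .
\]
The maximum runs over moves in $B$. Similarly, $\mathcal S_{B\cup j}\cap\mathcal A_{B\cup j}$ consists of $\mathcal S_B\cap\mathcal A_B$ and $x_j^{(\sigma)}\ge\hat y^{(\sigma)}$. Here $\hat y^{(\sigma)}$ is the larger of $y^{(\sigma)}$ and the maximum over $\delta$ of
\begin{equation}
-\sigma v_j\cdot\delta-\sigma q\,v_{0j}-[\omega(\delta)+q\,v_0\cdot\delta+E].\label{gain}
\end{equation}
Both thresholds depend only on the energies in $B$. With $\gamma=\Lambda W^{-1/2}\ln W$, we claim that
\begin{align}
\langle|y|\rangle_B+\langle\one_{\mathcal A_B}|\hat y|\rangle_B&\le C(\gamma+v_{0j}),\label{thr}\\
Z_{B\cup j}&\ge Z_B/2.\label{half}
\end{align}

We start with a deterministic bound. Suppose the expression (\ref{gain}) is positive for a move $\delta$ with support $S$. Its negative is the sum of $E$, of $\sum_{k\in S}x_k^{(\delta_k)}$, and of the mutual Coulomb energy of the charges $\delta$, $\sigma$ at $j$, and $q$ at $0$. Equation (\ref{ons}), applied to $S\cup\{0,j\}$, therefore gives
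\begin{equation}
\sum_{k\in S}x_k\le C\sum_{k\in S\cup\{0,j\}}\frac1{d_k}.\label{budget}
\end{equation}
Choose a nearest neighbor $k'$ for each $k$ in this set. Two points with the same nearest neighbor subtend an angle of at least $60^\circ$ there. Hence a site serves as $k'$ at most $\kappa$ times, with $\kappa$ an absolute constant. The terms in which $k$ or $k'$ is $0$ or $j$ thus have a bounded sum. For the other terms we write
\[
\frac C{d_k}\le\frac{x_k+x_{k'}}{2(\kappa+1)}+(C_2v_{kk'}-x_k-x_{k'})_+ ,
\]
where $C_2=2(\kappa+1)C$ and $u_+=\max(u,0)$. The first terms on the right add up to at most $\frac12\sum_{k\in S}x_k$. So Eq.~(\ref{budget}) becomes
\[
\sum_{k\in S}x_k\le C(1+Y),\quad Y=\sum_{k\ne l\in B}(C_2v_{kl}-x_k-x_l)_+ .
\]

On $\mathcal A_B$ the bracket in Eq.~(\ref{gain}) is nonnegative, so that expression is at most $4v_{0j}+4\sum_{k\in S}v_{jk}$. For any $\lambda>0$ we have $4v_{jk}\le\lambda x_k+(4v_{jk}-\lambda x_k)_+$. The expression is therefore at most
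\begin{equation}
4v_{0j}+C\lambda(1+Y)+\sum_{k\in B}(4v_{jk}-\lambda x_k)_+ .\label{det}
\end{equation}
The case $q=E=0$ shows that (\ref{det}) bounds $|y|$ on $\mathcal S_B$. It thus also bounds $|\hat y|$ on $\mathcal S_B\cap\mathcal A_B$.

We now prove Eqs.~(\ref{thr}) and (\ref{half}) together by induction on the size of $B$, as in the proof of the Lov\'asz local lemma~\cite{EL}. Assume Eq.~(\ref{half}) for all smaller sets. The event $\mathcal S_B$ implies $\mathcal S_{B\setminus\{k,l\}}$, which is independent of sites $k$ and $l$, and $Z_B\ge Z_{B\setminus\{k,l\}}/4$. Conditioning on $\mathcal S_B$ therefore raises the average of a nonnegative function of two sites by at most a factor $4$. For one site the factor is $2$. Using Eq.~(\ref{l1}), we get
\begin{align*}
\langle Y\rangle_B&\le\frac C{W^2}\sum_{k\ne l}v_{kl}^3\le C\Lambda^2,\\
\sum_{k\in B}\langle(4v_{jk}-\lambda x_k)_+\rangle_B&\le\frac C{\lambda W}\sum_kv_{jk}^2\le\frac{C\ln W}{\lambda W}.
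\end{align*}
The choice $\lambda=1/(\Lambda\sqrt W)$ in Eq.~(\ref{det}) gives Eq.~(\ref{thr}), with a constant independent of $B$. Then
\[
Z_{B\cup j}/Z_B=1-\langle\ell_{n_j,V_j}(y)\rangle_B\ge1-C/W\ge\tfrac12
\]
for large $W$, which closes the induction.

\subsection*{4. Self-averaging of the survival probability}

Let $p(n,V)$ be the probability of $\mathcal A$ conditioned on $\mathcal S$, with all sites $j\ne0$ included. In the physical model, condition on $n$ being the minimizer of $H_1$. This fixes the Hartree potentials $V(n)$, and the excitation energies then have the product law above conditioned on $\mathcal S$. Thus
\begin{equation}
P_n(q,E)=p(n,V(n))
\end{equation}
for every pattern that occurs on $\mathcal G$.

Let $B$ contain all sites except $0$ and $j$. Integrating out site $j$ gives
\begin{equation}
p(n,V)=\frac{\langle\one_{\mathcal A_B}[1-\ell_{n_j,V_j}(\hat y)]\rangle_B}{\langle1-\ell_{n_j,V_j}(y)\rangle_B}.
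\end{equation}
Put $a_j=(\gamma+v_{0j})/W$. By Eqs.~(\ref{l1}), (\ref{thr}) and (\ref{half}), $p$ differs by $O(a_j)$ from $\langle\one_{\mathcal A_B}\rangle_B$, which does not depend on $n_j$. Changing $n_j$ at fixed $V$ therefore changes $p$ by $O(a_j)$. By Eq.~(\ref{l2}), setting $V_j$ to zero changes $p$ by $O(a_j|V_j|/W)$.

On $\mathcal G$, set the potentials to zero one at a time. Then change $n$ into the bare pattern $b$, one site at a time. Equations (\ref{K}) and (\ref{V}) bound the total change:
\begin{align}
|P_n-p(b,0)|\le{}&\frac C{W^2}\Big[\gamma\sum_j|V_j|+L\max_j|V_j|\Big]\nonumber\\
&+\frac CW\big[\gamma K+\sqrt K\big]=O(\eta).
\end{align}

The $b_j$ are independent. The Efron-Stein inequality~\cite{EfronStein} implies that, if changing the $j$th of several independent arguments changes a function by at most $c_j$, then its variance is at most $\frac12\sum_jc_j^2$. Hence
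\[
\mathrm{Var}\,p(b,0)\le C\sum_ja_j^2\le C\Big(\Lambda^2\gamma^2+\frac{\ln W}{W^2}\Big)=O(\eta^2).
\]
The complement of $\mathcal G$ has probability $O(1/W)$. So $P_n$ has mean absolute deviation $O(\eta)$ from a constant. That constant is then within $O(\eta)$ of the mean of $P_n$, which is $P(q,E)$. This proves (iii).

\end{document}
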